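\documentclass[twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Collision-induced first-order superradiant transition of a Bose gas inside an optical cavity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper we show that atomic collisions change the order of the superradiant transition of a transversely pumped Bose gas. We treat the many-body ground state in the thermodynamic limit and keep all atomic modes. In one dimension we prove that a first-order transition occurs for every repulsive contact coupling, provided that there are enough atoms per wavelength. For weak coupling we derive the complete Landau function, which gives the threshold beyond mean-field theory and a tricritical line. Without dispersive shift the tricritical point lies at $\omega_{sw}\sqrt\gamma=(32\pi/3)\,\omega_R$, where $\omega_{sw}$ is the \textit{s}-wave scattering frequency, $\omega_R$ the recoil frequency and $\gamma$ the Lieb-Liniger parameter. We also prove that the Lee-Huang-Yang energy makes the transition of a dilute three-dimensional gas first order at long wavelengths, and we obtain its threshold.
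\end{abstract}

\maketitle

\section{Introduction}
A quantum gas in an optical cavity creates the potential in which it moves. When a Bose-Einstein condensate (BEC) is illuminated from the side strongly enough, it forms a density wave and scatters a macroscopic field into the cavity \cite{Baumann,review}. In a two-mode description this is the superradiant transition of the Dicke model \cite{Nagy10}.

The role of collisions in this transition has been studied mainly at the mean-field level. In Gross-Pitaevskii (GP) theory they raise the threshold by stiffening the density wave \cite{Nagy08}. Dalafi, Naderi and Soltanolkotabi \cite{Dalafi} obtained this shift numerically in a two-mode model, and fitted power laws with collision-dependent exponents to the condensate depletion. Without collisions and atomic damping, the fluctuations of the open system diverge with exponent $-1$ \cite{Nagy11}. In these works the transition is continuous.

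Discontinuous transitions are known in related settings. They occur for free fermions \cite{Keeling,Piazza,Xu}, in the mean-field theory of lattice bosons near a Mott transition \cite{Chen}, and in multimode cavities \cite{Gopal}. H\"ormann \cite{Hormann} relates the order of a Dicke transition to the response of the bare matter, and shows that a divergent susceptibility forces it to be first order. Strongly correlated one-dimensional bosons in the continuum have been treated by bosonization near the nesting wave number \cite{Rylands} and by quantum Monte Carlo methods \cite{QMC}. To our knowledge it has not been shown that contact collisions alone make the single-mode transition of a continuum Bose gas first order.

Here we prove this for the Hamiltonian of Ref.~\cite{Dalafi}, with neither a mode truncation nor a mean-field approximation for the atoms. We obtain three results.

(i) For every coupling $0<\gamma\le\infty$, the one-dimensional gas has a first-order transition if the number of atoms per wavelength is large enough.

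(ii) For a dilute gas in one or three dimensions, at long wavelengths, the density jumps from a nearly uniform to a nearly fully modulated profile. The threshold is given by Eqs.~(\ref{th1}) and (\ref{th3}).

(iii) In one dimension and at weak coupling, the transition changes its order on the line (\ref{tri}). On the continuous side, the power law of the photon number does not depend on the collisions.

Section II introduces the model and reduces it to a variational problem. In Sec.~III we derive the three results in turn, and Sec.~IV discusses their scope.

\section{Description of the system}

\subsection{The many-body Hamiltonian}
We consider $N$ bosons on a ring of length $L$, a multiple of the wavelength $\lambda=2\pi/k$. In units with $\hbar=2m_a=1$,
\begin{align}
H={}&\Delta a^\dagger a+H_A-\frac UN a^\dagger a\sum_j\cos^2kx_j\nonumber\\
&-\frac{y}{\sqrt{2N}}(a+a^\dagger)\sum_j\cos kx_j,\label{H}\\
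H_A={}&-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j).
\end{align}
In the notation of Ref.~\cite{Dalafi}, $\Delta=-\Delta_c$, $U=-NU_0$, $y=\sqrt{2N}|\eta_t|$ and $2c=U_s$. We assume $\Delta>0$ and $0\le U\le\Delta/4$. With $n=N/L$ we define
\begin{gather*}
\omega_R=k^2,\qquad \omega_{sw}=4cn,\qquad \gamma=c/n,\\
\bar\Delta=\Delta-U/2,\qquad r=U/(2\bar\Delta).
\end{gather*}
The limit $N\to\infty$, at fixed $n,c,k,\Delta,U,y$, is always taken first. An overline denotes the average over $\theta=kx$, and $C$ denotes constants.

For an atomic state we introduce the contrast $v$ and the second harmonic $b$,
\[
v=\frac2N\sum_j\langle\cos kx_j\rangle,\qquad b=\frac1N\sum_j\langle\cos2kx_j\rangle .
\]
It is useful to see first what GP theory predicts. For the density $n(1+v\cos\theta+2b\cos2\theta)$ its energy per atom is, up to a constant and to fourth order in $v\sim|b|^{1/2}$,
\[
\omega_R\Big(\frac{v^2}8+2b^2-\frac{3v^2b}8+\frac{v^4}{32}\Big)+\omega_{sw}\Big(\frac{v^2}8+\frac{b^2}2\Big).
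\]
After minimizing over $b$, the coefficient of $v^4$ is at least $7\omega_R/512$. For $U=0$ the ordered GP solution therefore branches off continuously, at $y^2=\Delta(\omega_R+\omega_{sw})$, however strong the collisions are.

\subsection{Elimination of the cavity field}
We use the coherent-state method of Hepp and Lieb \cite{HL}. Let $H(\alpha)$ be the atomic operator obtained from Eq.~(\ref{H}) by $a\to\sqrt N\alpha$. The upper and lower symbols of $H$ differ by an operator of norm at most $\Delta$. Hence the ground-state energy differs from $\min_\alpha\inf\mathrm{spec}\,H(\alpha)$ by at most $\Delta$, and the Husimi distribution of the field concentrates on the minimizing $\alpha$.

An imaginary part of $\alpha$ raises the energy per atom by at least $(\Delta-U)(\mathrm{Im}\,\alpha)^2$, and a translation by $\lambda/2$ reverses the sign of $\alpha$. The energy per atom in the thermodynamic limit is thus
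\begin{gather}
\mathcal E(y)=\min_{\alpha\ge0}\mathcal G(\alpha,y),\qquad \mathcal G=\Delta\alpha^2+\mathfrak e[W],\\
W=V_1\cos\theta+V_2\cos^2\theta,\quad V_1=\sqrt2y\alpha,\quad V_2=U\alpha^2.\nonumber
\end{gather}
Here $\mathfrak e[W]$ is the exact ground-state energy per atom of $H_A-\sum_jW(kx_j)$, and $\alpha^2$ is the photon number per atom.

In any atomic state,
\begin{equation}\label{Ha}
\frac{\langle H(\alpha)\rangle}N=\frac{\langle H_A\rangle}N+\bar\Delta(1-rb)\alpha^2-\frac{y\alpha v}{\sqrt2}.
\end{equation}
Minimizing over $\alpha$ first gives
\begin{gather}
\alpha=\frac{yv}{2\sqrt2\,\bar\Delta(1-rb)},\label{alpha}\\
\mathcal E(y)=\lim_{N\to\infty}\min\Big[\frac{\langle H_A\rangle}N-\frac{y^2v^2}{8\bar\Delta(1-rb)}\Big].\label{var}
\end{gather}
Since $|v|\le2$ and $|b|\le1$, every minimizer with $\alpha>0$ satisfies
\begin{equation}\label{tau}
\tau\equiv\frac{2V_2}{V_1}\le\frac U{\Delta-U}\le\frac13 .
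\end{equation}

We call $y$ a \emph{first-order point} if there are two minimizers which differ both in $\alpha$ and in $\alpha v$. Two phases with different photon numbers then coexist. Moreover $\mathcal E$ has a kink, because by Eq.~(\ref{Ha}) each minimizer gives $\mathcal E(y')\le\mathcal E(y)-\alpha v(y'-y)/\sqrt2$ for all $y'$.

We find such points by the following \emph{connectedness argument}. Suppose that, for $y$ in a compact interval, all minimizing pairs $(\alpha,y)$ lie in two disjoint closed sets, and that both sets are visited. The values of $y$ having a minimizer in the first set, and those having one in the second, form two nonempty closed sets which cover the interval. So some $y$ has a minimizer in each.

\subsection{Slowly varying potentials}
Let $E(\rho)$ be the exact energy density of the uniform gas, which is convex. For $k\to0$ at fixed $n$, $V_1$, $V_2$ and interaction,
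\begin{equation}\label{LDA}
\mathfrak e[W]\to\mathfrak e_0[W]=\frac1n\min_{\rho\ge0,\ \overline\rho=n}\overline{E(\rho)-W\rho}.
\end{equation}
This is the standard outcome of the box method \cite{LSY}, which we recall. Divide space into boxes of side $\ell$, on which $W$ varies by $O(k\ell)$. Dirichlet ground states in the boxes, separated by the range of the interaction, give the upper bound. For the lower bound, impose Neumann conditions, drop the repulsion between boxes and minimize over their atom numbers at a common chemical potential. Then let $k\to0$, followed by $\ell\to\infty$, and use that the limiting pressure is independent of the boundary conditions \cite{Robinson}.

The same argument applies in three dimensions to the potentials of Sec.~III\,B. Both sides of Eq.~(\ref{LDA}) are Lipschitz in $W$, so $\mathcal G\to\mathcal G_0=\Delta\alpha^2+\mathfrak e_0[W]$ uniformly on compact sets. Consequently minimizers of $\mathcal G$ accumulate only at minimizers of $\mathcal G_0$. The latter also obey Eqs.~(\ref{alpha}) and (\ref{tau}).

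\section{The many-body ground state}

\subsection{Arbitrary collision strength}
In one dimension $E(\rho)=\rho^3e(c/\rho)$, where the Lieb-Liniger function $e$ is analytic on $(0,\infty)$, with $e(\gamma)\sim\gamma$ for $\gamma\to0$ and $e(\infty)=\pi^2/3$ \cite{LL}. Being convex, analytic and not affine, $E$ is strictly convex. The function $e$ is increasing and concave, since a ground-state energy is an infimum of nondecreasing affine functions of $c$.

The chemical potential is $\mu(\rho)=E'(\rho)=\rho^2(3e-\gamma e')$, evaluated at $\gamma=c/\rho$, and $(3e-\gamma e')'=2e'-\gamma e''\ge0$. Therefore $\mu(\rho)/\rho^2$ is nonincreasing in $\rho$. This gives
\begin{gather}
\mu(\rho)\le\pi^2\rho^2,\label{mu1}\\
E(\rho(1+x))\le E(\rho)+\rho\mu(\rho)\Big(x+x^2+\frac{x^3}3\Big)\label{mu2}
\end{gather}
for $x>-1$. Both inequalities also hold for $c=\infty$.

The minimizer in Eq.~(\ref{LDA}) is unique and satisfies
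\[
\mu(\rho(\theta))=\max(\mu_\theta,0),\qquad\mu_\theta=\bar\mu+W(\theta),
\]
where $\bar\mu$ is fixed by $\overline\rho=n$ and depends continuously on $W$. By Eq.~(\ref{tau}), $\mu_\theta$ is smallest at $\theta=\pi$. The gas fills the ring if $\mu_\pi>0$ and breaks into separate clouds if $\mu_\pi<0$. We now show that it cannot pass continuously from one shape to the other.

Suppose that a minimizer of $\mathcal G_0$ has $\mu_\pi=0$. Then $\alpha>0$ and, with $z=1-\cos\theta$,
\begin{equation}\label{mut}
\mu_\theta=V_1(2-z)(1-\tau z/2).
\end{equation}
In the functional $n\Delta\alpha^2+\overline{E(\rho)-W\rho}$, make the variation $\alpha\to\alpha(1+\epsilon)$, $\rho\to\rho(1+\epsilon\zeta)$, with $\zeta$ bounded and $\overline{\rho\zeta}=0$. Equation (\ref{mu2}) bounds the change from above by a polynomial in $\epsilon$ without constant term. Its linear coefficient must vanish, which means
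\[
n\Delta\alpha^2-V_2\overline{\rho\cos^2\theta}=\tfrac12V_1\overline{\rho\cos\theta}.
\]
Its quadratic coefficient must be nonnegative, and equals
\[
Q=\tfrac12V_1\overline{\rho\cos\theta}+\overline{\rho\mu_\theta\zeta^2}-\overline{\rho\zeta(V_1\cos\theta+2V_2\cos^2\theta)}.
\]
Since $\overline{\rho\zeta}=0$, we may subtract from the last bracket its value at $\theta=\pi$. It then becomes $2\mu_\theta\zeta_0$, with $\zeta_0=(1-\tau z)/(2-\tau z)$. Completing the square,
\begin{gather}
Q=-\tfrac12V_1\overline{\rho\Gamma}+\overline{\rho\mu_\theta(\zeta-\zeta_0)^2},\label{Q}\\
\Gamma=\frac{z\,[1-3\tau+\tau z+\tau^2z(2-z)]}{2-\tau z}.\nonumber
\end{gather}
For $0\le\tau\le1/3$ we have $\Gamma>0$ on $0<z\le2$, so the first term is strictly negative.

The second term can be made arbitrarily small. Let $\chi$ be the indicator function of $|\theta-\pi|>\theta_0$ on $[0,2\pi]$, and choose
\[
\zeta=\zeta_0-\frac{\overline{\rho\zeta_0}}{J}\frac\chi{\mu_\theta},\qquad J=\overline{\chi\rho/\mu_\theta}.
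\]
This $\zeta$ is admissible, and the second term in Eq.~(\ref{Q}) equals $(\overline{\rho\zeta_0})^2/J$. By Eqs.~(\ref{mu1}) and (\ref{mut}),
\[
\frac\rho{\mu_\theta}\ge\frac1{\pi\sqrt{\mu_\theta}}\ge\frac{1}{C|\theta-\pi|},
\]
so $J\to\infty$ as $\theta_0\to0$. Hence $Q<0$ for small $\theta_0$, a contradiction. Physically, the dilute gas near $\theta=\pi$ is fermionized at every coupling. It acts as a reservoir of divergent compressibility, which removes the cost of conserving the atom number.

At $y=0$ we have $\mu_\pi=\mu(n)>0$. On the other hand, $\mu_\pi\ge0$ implies $\mu_\theta\ge\frac23V_1(1+\cos\theta)$, and then Eq.~(\ref{mu1}) gives $V_1\le Cn^2$. Since $\mathcal G_0\ge-V_1$, while $\min_\alpha\mathcal G_0\to-\infty$ as $y\to\infty$, all minimizers have $\mu_\pi<0$ at some large $y_1$.

The minimizers of $\mathcal G_0$ with $0\le y\le y_1$ form a compact set, on which the continuous function $\mu_\pi(\alpha,y)$ does not vanish. For small $k$, this function is therefore bounded away from zero on the minimizers of the exact $\mathcal G$ as well, with opposite signs at $y=0$ and $y=y_1$. The connectedness argument gives a pump strength $y_k$ with two exact minimizers at which $\mu_\pi$ has opposite signs.

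It remains to compare their values of $\alpha v$. Along a subsequence of any sequence $k\to0$, they converge to distinct minimizers $\alpha<\alpha'$ of $\mathcal G_0$ at a common $y$. Their contrasts converge too, because $\mathfrak e$ is concave in $(V_1,V_2)$ and $\mathfrak e_0$ is differentiable. By Eq.~(\ref{tau}), $W'-W$ is an increasing function of $\cos\theta$. Thus $\rho'-\rho$, which has zero mean, can change sign only from negative to positive as $\cos\theta$ increases. So $v'\ge v$. Since $v'>0$ by Eq.~(\ref{alpha}), we get $\alpha'v'>\alpha v$. This proves the first result.

\emph{Result (i). For every $0<\gamma\le\infty$ and $0\le U\le\Delta/4$, the Hamiltonian (\ref{H}) has a first-order point whenever $n\lambda$ is large enough. The differences of $\alpha^2$ and of $\partial\mathcal E/\partial y$ between the two phases stay bounded away from zero as $k\to0$.}

\subsection{The dilute gas in one and three dimensions}
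For a dilute gas we can locate the jump. We take $U=0$ in this subsection.

In one dimension, $e(\gamma)=\gamma-\frac4{3\pi}\gamma^{3/2}+o(\gamma^{3/2})$ \cite{LL,TW}. In three dimensions we replace the contact term by a smooth, radial, nonnegative pair potential of finite range, positive at the origin, with scattering length $a_s$. We then set $\omega_{sw}=16\pi a_sn$. The Lee-Huang-Yang formula \cite{LHY},
\[
E(\rho)=4\pi a_s\rho^2\Big[1+\frac{128}{15\sqrt\pi}\sqrt{\rho a_s^3}+o\big(\sqrt{\rho a_s^3}\big)\Big],
\]
is proved for such potentials in Refs.~\cite{YY,FS}. In both cases, uniformly for $0\le u\le10$,
\begin{equation}\label{dil}
\frac{4E(nu)}{n\omega_{sw}}=u^2+\varepsilon F(u)+o(\varepsilon),
\end{equation}
where
\begin{align*}
\text{1D:}\quad&\varepsilon=\tfrac{4}{3\pi}\sqrt\gamma,&F(u)&=-u^{3/2},\\
\text{3D:}\quad&\varepsilon=\tfrac{128}{15\sqrt\pi}\sqrt{na_s^3},&F(u)&=u^{5/2}.
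\end{align*}

Write $y^2=\Delta\omega_{sw}(1+2\varepsilon h)$. For a density $nu(\theta)$ of contrast $v$, put $u_0=1+v\cos\theta$, so that $\overline{uu_0}=\overline{u_0^2}=1+v^2/2$. After minimization over $\alpha$, the long-wavelength energy per atom is
\begin{gather*}
\frac{\omega_{sw}}4\big[1+\overline G-\varepsilon hv^2\big],\\
G=\frac{4E(nu)}{n\omega_{sw}}-2u_0u+u_0^2 .
\end{gather*}
The cavity has cancelled the mean-field cost of the density wave. As in quantum droplets \cite{Petrov}, the fluctuation energy then decides the outcome.

For $u\le10$, Eq.~(\ref{dil}) gives $G=(u-u_0)^2+\varepsilon F(u)+o(\varepsilon)$. For $u>10$ and small $\varepsilon$ we have $G\ge9u-6u$, since $E(\rho)/\rho$ is nondecreasing and $|u_0|\le3$. So $\inf_uG/\varepsilon$ is bounded below. As $\varepsilon\to0$ it tends to $F(u_0)$ where $u_0\ge0$ and to $+\infty$ where $u_0<0$. Fatou's lemma and the trial density $u=u_0$ show that the minimizing contrasts accumulate only at minimizers of
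\begin{equation}\label{Fv}
\overline{F(1+v\cos\theta)}-hv^2,\qquad0\le v\le1 .
\end{equation}

For $j\ge2$ we have $\binom{3/2}{2j}>0$ and $\binom{5/2}{2j}<0$. In both dimensions, all Taylor coefficients of Eq.~(\ref{Fv}) from $v^4$ on are therefore negative, and the function is strictly concave in $v^2$. Its minimizer switches from $v=0$ to $v=1$ at $h=\overline{F(1+\cos\theta)}-F(1)$. The required averages are
\[
\overline{(1+\cos\theta)^{3/2}}=\frac{8\sqrt2}{3\pi},\qquad\overline{(1+\cos\theta)^{5/2}}=\frac{64\sqrt2}{15\pi}.
\]
Equation (\ref{LDA}) and the connectedness argument transfer the switch to the many-body system. Here $\alpha\propto v$ by Eq.~(\ref{alpha}).

\emph{Result (ii). Let $U=0$. For sufficiently small $\varepsilon$, and then sufficiently small $k$, there is a first-order point. As $k\to0$ and then $\varepsilon\to0$, the contrasts of its two phases tend to $0$ and $1$, and its position is}
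\begin{align}
\frac{y^2}{\Delta\omega_{sw}}&=1-\frac8{3\pi}\Big(\frac{8\sqrt2}{3\pi}-1\Big)\sqrt\gamma+o(\varepsilon),\label{th1}\\
\frac{y^2}{\Delta\omega_{sw}}&=1+\frac{256}{15\sqrt\pi}\Big(\frac{64\sqrt2}{15\pi}-1\Big)\sqrt{na_s^3}+o(\varepsilon)\label{th3}
\end{align}
\emph{in one and three dimensions, respectively.}

The two corrections are $-0.170\sqrt\gamma$ and $8.86\sqrt{na_s^3}$. The $v^2$ term of Eq.~(\ref{Fv}) would give $-0.159\sqrt\gamma$ and $9.03\sqrt{na_s^3}$. The jump thus precedes the linear instability of the uniform gas.

\subsection{The Landau function at weak coupling}
We return to one dimension and restore $U$. The order of the transition changes when the recoil energy competes with the fluctuation energy, a regime that Eq.~(\ref{LDA}) does not cover. We let $\gamma\to0$ with
\begin{equation}\label{scal}
\frac{\omega_{sw}\sqrt\gamma}{\omega_R}\to s\in(0,\infty),\qquad\frac{r^2\omega_{sw}}{\omega_R}\to t\in[0,\infty).
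\end{equation}
We now write $y^2=\bar\Delta(\omega_{sw}+h\omega_R)$, with $h$ tending to a finite limit.

For any atomic state, put $u=1+v\cos\theta+2b\cos2\theta$ and $\sigma(x)=nu(kx)$, and define
\[
H_\sigma=H_A-2c\sum_j\sigma(x_j)+c\int\sigma^2dx .
\]
Since $\langle\sum_j\sigma(x_j)\rangle=\int\sigma^2$, we have $\langle H_A\rangle=\langle H_\sigma\rangle+c\int\sigma^2$. The bracket in Eq.~(\ref{var}) is then exactly $\omega_{sw}/4+\omega_RI$, with
\begin{equation}\label{I}
I=\frac{\langle H_\sigma\rangle}{N\omega_R}+\frac{\omega_{sw}}{\omega_R}\Big[\frac{b^2}2-\frac{rbv^2}{8(1-rb)}\Big]-\frac{hv^2}{8(1-rb)} .
\end{equation}
The middle term is at least $-tv^4/128+o(1)$, with equality at $b=rv^2/8$. It is bounded above only if $b\to0$. We next bound the first term from both sides.

\subsubsection{Energy of one box}
Cut the ring into Neumann boxes of a length $\ell$ that divides $\lambda$, with $\ell\sqrt{cn}\to M$ for a fixed $M$. Then
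\[
k\ell\to0,\qquad\tilde c\equiv c\ell\to0,\qquad n\ell^3\omega_R\to4M^3/s .
\]
Consider a box containing $\nu$ atoms, in which $\sigma$ has mean $\sigma_0$, and rescale it to $[0,1]$. Its contribution to $H_\sigma$ is $\ell^{-2}[\mathcal H+\tilde c(\nu-\ell\sigma_0)^2]$, where
\[
\mathcal H=K+\tilde c\sum_{i\ne j}\delta(x_i-x_j)-\tilde c\nu^2-2\sqrt{\tilde c}\sum_jf(x_j)+\|f\|^2 .
\]
Here $K$ is the kinetic energy and $f=\sqrt{\tilde c}\,\ell(\sigma-\sigma_0)$. Along a sequence on which $v$, $b$ and the phase $\theta$ of the box converge, $f\to A(x-\frac12)$ in $H^1$, with $A^2=4M^5u'(\theta)^2/s$. We claim that, if $\tilde c\nu\to\beta<\infty$, then
\begin{align}
\liminf\,\inf\mathrm{spec}\,\mathcal H\ge{}&-\beta-\frac{4\beta^{3/2}}{3\pi}\nonumber\\
&+\frac{A^2}{4\beta}\Big(1-\frac{\tanh\sqrt\beta}{\sqrt\beta}\Big),\label{box}
\end{align}
where the last term is $A^2/12$ for $\beta=0$.

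Let $e_p=\sqrt2\cos px$ for $p=\pi,2\pi,\dots$, with annihilation operators $\psi_p$, and let $\psi_0$ belong to the constant mode. Put $\rho_p=\sum_je_p(x_j)$ and $f_p=\int e_pf$. Split the expansion $\delta=1+\sum_pe_p\otimes e_p$ at a cutoff $\Lambda$, and denote by $w$ and $f^>$ the parts of $\delta$ and $f$ with $p>\Lambda$. With $D=1+\sum_{p\le\Lambda}e_p^2$,
\begin{gather*}
\mathcal H=K+\sum_{p\le\Lambda}(\sqrt{\tilde c}\rho_p-f_p)^2-\tilde c\sum_jD(x_j)+R,\\
R=\tilde c\sum_{i\ne j}w(x_i,x_j)-2\sqrt{\tilde c}\sum_jf^>(x_j)+\|f^>\|^2 .
\end{gather*}
The remainder satisfies
\begin{equation}\label{R}
R\ge-C\Lambda^{-1/4}(K+1),
\end{equation}
as the following three estimates show.

First, $\|w\|_{H^{-3/4}}\le C\Lambda^{-1/4}$ on the unit square. The product of two $H^1$ functions there lies in $W^{1,8/5}\subset H^{3/4}$. Let $\Pi$ be the two-body projection orthogonal to the constant function. The Poincar\'e inequality then gives $\pm\Pi w\Pi\le C\Lambda^{-1/4}(p_1^2+p_2^2)$. Summed over pairs and multiplied by $\tilde c$, this is at most $C\Lambda^{-1/4}K$.

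Second, the remaining matrix elements of $w$ contribute $\tilde c\sum_{p>\Lambda}(\psi_p^{\dagger2}\psi_0^2+\mathrm{h.c.})$. With $n_p=\langle\psi_p^\dagger\psi_p\rangle$, the Cauchy-Schwarz inequality bounds its expectation by
\[
2\tilde c\nu\sum_{p>\Lambda}\sqrt{n_p(n_p+1)}\le C\Lambda^{-1/2}(\langle K\rangle+1).
\]

Third, for any function $g$ of zero mean,
\begin{equation}\label{g}
\Big|\sum_j\langle g(x_j)\rangle\Big|\le\|g\|_\infty\big(2\sqrt{\nu n_+}+n_+\big),
\end{equation}
where $n_+=\sum_{p>0}n_p\le\langle K\rangle/\pi^2$. We apply this to $f^>$, for which $\|f^>\|_\infty\le C\Lambda^{-1/2}$. This completes the proof of Eq.~(\ref{R}).

Fix $\Lambda$ so large that $\vartheta=1-C\Lambda^{-1/4}>0$. States with $\langle\mathcal H\rangle$ bounded above then have bounded $\langle K\rangle$. By Eq.~(\ref{g}), they satisfy $\tilde c\sum_j\langle D(x_j)\rangle\to\beta(1+\sum_{p\le\Lambda}1)$.

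Following Ref.~\cite{LNSS}, regard these states as vectors in the Fock space of the modes $p>0$. There $K$ has compact resolvent, so a subsequence converges in norm. On finite combinations of occupation-number states, $\sqrt{\tilde c}\rho_p\to\sqrt\beta(\psi_p+\psi_p^\dagger)$. Since these vectors form a core, the expectation of each square in $\mathcal H$ is lower semicontinuous in this limit, as is that of $K$.

Up to $-\beta-C\Lambda^{-1/4}$, the lower limit of $\langle\mathcal H\rangle$ is therefore at least the sum over $p\le\Lambda$ of the ground-state energies of
\[
\vartheta p^2\psi_p^\dagger\psi_p+\big[\sqrt\beta(\psi_p+\psi_p^\dagger)-f_p\big]^2-\beta .
\]
Diagonalizing these oscillators and letting $\Lambda\to\infty$, we obtain the bound
\begin{gather}
-\beta+\sum_p\Big[B_\beta(p)+\frac{p^2f_p^2}{p^2+4\beta}\Big],\nonumber\\
B_\beta(p)=\tfrac12\big(\sqrt{p^4+4\beta p^2}-p^2-2\beta\big).\label{B}
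\end{gather}
Since $B_\beta$ increases with $p$,
\[
\sum_pB_\beta(p)\ge\frac1\pi\int_0^\infty B_\beta\,dp=-\frac{4\beta^{3/2}}{3\pi}.
\]
In the limit, $f_p^2=8A^2/p^4$ for odd $p/\pi$ and $f_p=0$ otherwise. The identity $\sum_{p/\pi\ \mathrm{odd}}8/(p^2+4\beta)=\tanh\sqrt\beta/\sqrt\beta$ now gives Eq.~(\ref{box}).

\subsubsection{Lower bound}
Write $\nu=n\ell z$, so that $\beta=M^2z$. For $z\le12$, Eq.~(\ref{box}) bounds the energy of a box, in units of $n\ell\omega_R$, from below by
\begin{align}
&\frac{\omega_{sw}}{4\omega_R}\Big(z-\frac{\sigma_0}n\Big)^2+\frac{u'^2}{4z}\Big(1-\frac{\tanh M\sqrt z}{M\sqrt z}\Big)\nonumber\\
&\qquad-\frac{s}{3\pi}z^{3/2}-\frac{sz}{4M}+o(1).\label{box2}
\end{align}

Boxes with $z>12$ cost an energy that diverges in these units. Indeed, the ground-state energy per atom of $H_A$ in a box is nondecreasing in $\nu$, because the interaction is positive. By Eq.~(\ref{box}) with $f=0$ it is at least $(12-o(1))cn$ for $z>12$, whereas $2c\sigma\le10cn$.

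The box energies are thus uniformly bounded below. Since $\omega_{sw}/\omega_R\to\infty$, the energy of a box stays bounded only if $u(\theta)\ge0$ and $z\to u(\theta)$. Average over the boxes with Fatou's lemma, and then let $M\to\infty$ by monotone convergence. For any sequence of states with $I$ bounded above and $v$ convergent, we conclude that $b\to0$, that the limiting contrast has $|v|\le1$, and that
\begin{equation}\label{low}
\liminf\frac{\langle H_\sigma\rangle}{N\omega_R}\ge\overline{\frac{u'^2}{4u}-\frac s{3\pi}u^{3/2}},\qquad u=1+v\cos\theta .
\end{equation}
All the estimates are uniform in $L$.

\subsubsection{Upper bound}
Fix $0\le v<1$ and take $b=rv^2/8$. We use a Gaussian state with real mean field $\varphi=\sqrt{Z\sigma}$. In each box we squeeze the real modes $\sqrt{2/\ell}\sin(px/\ell)$, $p=\pi,2\pi,\ldots\le\Lambda$, with $x$ measured from the edge of the box.

The normal and anomalous fluctuation densities $\tilde n(x)$ and $\tilde m(x)$ are $O(1/\ell)=O(n\sqrt\gamma)$. A constant $Z=1-O(\sqrt\gamma)$ makes the mean of $\rho=\varphi^2+\tilde n$ equal to $n$. The atom number has variance $O(N)$, so its fluctuation does not affect the bound in the thermodynamic limit.

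By Wick's theorem the interaction energy is
\[
c\int\big[\rho^2+2\varphi^2(\tilde n+\tilde m)+\tilde n^2+\tilde m^2\big]dx .
\]
The last two terms are $O(N\omega_{sw}\gamma)=o(N\omega_R)$. Since $\rho/n=u+O(\sqrt\gamma)$, the actual $v$ and $b$ of the state differ from the chosen ones by $O(\sqrt\gamma)$. This changes the middle term of Eq.~(\ref{I}) by $o(1)$. The other harmonics of $\rho$ contribute $O(N\omega_{sw}\gamma)$ to $c\int\rho^2$.

Hence, up to $o(N\omega_R)$, $\langle H_\sigma\rangle$ is the sum of $\int\varphi'^2$, the kinetic energy of the squeezed modes, and $2c\int\varphi^2(\tilde n+\tilde m)$. The relative variation of $\varphi^2$ across a box tends to zero. Optimal squeezing therefore makes the last two contributions equal to $\ell^{-2}B_\beta(p)$ per mode to leading order, with $\beta=M^2u(\theta)$. As $\Lambda\to\infty$ and then $M\to\infty$, the sum over $p$ becomes the integral evaluated after Eq.~(\ref{B}). The trial state thus attains the right-hand side of Eq.~(\ref{low}), and $v=1$ follows by continuity.

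Finally, $\overline{u'^2/u}=1-\sqrt{1-v^2}$. The two bounds give
\begin{equation}\label{main}
\frac{\mathcal E-\omega_{sw}/4}{\omega_R}\to-\frac s{3\pi}+\frac18\min_{0\le v\le1}\big[\Phi(v)-hv^2\big],
\end{equation}
with the Landau function
\begin{align}
\Phi(v)={}&2\big(1-\sqrt{1-v^2}\big)-\frac{t}{16}v^4\nonumber\\
&-\frac{8s}{3\pi}\Big[\overline{(1+v\cos\theta)^{3/2}}-1\Big].\label{Phi}
\end{align}
They also show that the exact contrasts accumulate only at minimizers in Eq.~(\ref{main}). By Eq.~(\ref{alpha}), the photon number per atom is $\alpha^2=y^2v^2(1+o(1))/(8\bar\Delta^2)$.

\subsection{The threshold and the power law behavior}
With $X=v^2$, the binomial series gives $\Phi=\sum_{j\ge1}\phi_jX^j$, where
\begin{gather*}
\phi_j=\frac{2\binom{2j}{j}}{4^j(2j-1)}\Big(1-\frac{4s}{3\pi}q_j\Big)-\frac t{16}\delta_{j2},\\
q_j=(2j-1)\binom{3/2}{2j}>0 .
\end{gather*}
In particular,
\[
\phi_1=1-\frac s{2\pi},\qquad\phi_2=\frac14\Big(1-\frac{3s}{32\pi}-\frac t4\Big).
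\]
The $q_j$ decrease strictly to zero, because
\[
\frac{q_{j+1}}{q_j}=\frac{(2j-\frac32)(2j-\frac12)}{(2j-1)(2j+2)}<\frac{2j-1}{2j+2}.
\]
Also $\Phi_X\to\infty$ as $X\to1$. These two facts determine the global minimum.

If $\phi_2\ge0$, all later coefficients are positive and $\Phi$ is strictly convex in $X$. The minimizer is zero for $h\le\phi_1$, and for $h>\phi_1$ it is the unique root of $\Phi_X=h$. It grows as $(h-\phi_1)/(2\phi_2)$ if $\phi_2>0$, and as $[(h-\phi_1)/(3\phi_3)]^{1/2}$ if $\phi_2=0$.

If $\phi_2<0$, the sequence $\phi_2,\phi_3,\dots$ changes sign exactly once. Let $\phi_{j_0}$ be its first positive term. Then $X^{2-j_0}\Phi_{XX}$ is strictly increasing, so $\Phi$ is first concave and then convex. Consequently $X\Phi_X-\Phi$ has exactly one zero $X_*$ in $(0,1)$, at which $\Phi/X$ takes its minimum $h_*<\phi_1$. The minimizer jumps from $0$ to $X_*$ at $h=h_*$. For small $\gamma$, the exact minimizers with $h$ near $h_*$ lie close to these two separated branches, and the connectedness argument yields a first-order point.

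\emph{Result (iii). In the limit (\ref{scal}), the ground-state energy is given by Eqs.~(\ref{main}) and (\ref{Phi}), and the order of the transition changes on the tricritical line}
\begin{equation}\label{tri}
\frac{3}{32\pi}\frac{\omega_{sw}\sqrt\gamma}{\omega_R}+\frac{r^2}4\frac{\omega_{sw}}{\omega_R}=1 .
\end{equation}
\emph{Where the left-hand side exceeds one, the many-body system has a first-order point for all sufficiently small $\gamma$, with $h\to h_*$ and contrasts tending to $0$ and $\sqrt{X_*}$. Otherwise its contrast converges, uniformly for bounded $h$, to a continuous curve with threshold}
\begin{equation}\label{yc}
y_c^2=\bar\Delta\Big[\omega_R+\omega_{sw}\Big(1-\frac{\sqrt\gamma}{2\pi}\Big)\Big].
\end{equation}

Table \ref{tab} lists the three cases. The second term of Eq.~(\ref{tri}) is a mean-field effect of collisions combined with the dispersive shift. The first is due to quantum fluctuations and survives at $U=0$. In that case the tricritical point lies at
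\[
n\lambda=\pi\sqrt{32\pi/3}\;\gamma^{-3/4}\simeq18.2\,\gamma^{-3/4}
\]
atoms per wavelength.

\begin{table}[ht]
\caption{Onset of the photon number in the limit (\ref{scal}).}
\label{tab}
\begin{tabular}{ccc}
\hline\hline
$\frac{3s}{32\pi}+\frac t4$ & threshold in $h$ & $\alpha^2$ above threshold\\[0.5ex]
\hline
$<1$ & $1-s/2\pi$ & $\propto y^2-y_c^2$\\
$=1$ & $1-s/2\pi$ & $\propto(y^2-y_c^2)^{1/2}$\\
$>1$ & $h_*<1-s/2\pi$ & finite jump\\
\hline
\end{tabular}
\end{table}

\section{Conclusion}
We have shown from the many-body Hamiltonian that collisions do more than shift the superradiant threshold. In one dimension they produce a first-order transition at every coupling once the filling is high enough, and they do so in a dilute three-dimensional gas at long wavelengths. In the weakly coupled one-dimensional gas, the Landau function (\ref{Phi}) describes the whole passage from a continuous to a discontinuous transition.

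The kinks of the energy are established at finite values of the parameters, whereas their positions and the power laws are asymptotic. In particular, we have shown that the contrast below threshold, and any jump on the continuous side of Eq.~(\ref{tri}), vanish in the limit. We have not shown that they are exactly zero at finite $\gamma$. At general $\gamma$, Result (i) leaves open whether the jump starts from the uniform state or from a modulated one.

The results concern the ground state. For $U=0$, a photon loss rate $\kappa$ replaces $\Delta$ by $(\Delta^2+\kappa^2)/\Delta$ in the stationary self-consistency condition \cite{Nagy08,Dalafi}. The coexisting phases are then two self-consistent states at the same pump strength, but we make no claim about which one the lossy system selects at long times.

Finally, at weak coupling the effect requires $\omega_{sw}\gg\omega_R$, so it does not conflict with the continuous curves computed in Ref.~\cite{Dalafi} for $\omega_{sw}\le0.2\,\omega_R$. In a tightly confined gas this regime could be approached by tilting the trap away from the cavity axis, which reduces the effective wave number.

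\end{document}
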